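# The Price of Revenue Maximization in Bipartite Trading Networks Is 3.146…

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Amico-Wong, Gonczarowski, Ma and Parkes study a platform that adds edges to a buyer–seller network and earns the equilibrium prices of the trades on those edges. They showed that the worst-case ratio of optimal welfare to welfare under a revenue-maximizing platform is at least 2 and at most logarithmic in the market size, and they conjectured that it equals 2. We prove that it equals $\rho=3.14619\ldots$, the root larger than 1 of $\rho-\ln\rho=2$. The upper bound comes from a polynomial-time algorithm that also improves their logarithmic revenue approximation in inefficient markets to a constant. We further strengthen their APX-hardness theorem to exponential inapproximability, and we answer their question on homogeneous goods by proving NP-hardness.

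## 1. Introduction

### 1.1 The model

We use the model of [1]. A *market* consists of unit-demand buyers $B$, sellers $S$ with one good each, values $v_{ij}\ge0$, and *world edges* $E_w\subseteq B\times S$. A buyer *knows* the sellers joined to her by world edges. We identify each seller with its good. We write $v(M)$ for the total value of an edge set $M$, and $W(E)$ for the maximum value of a matching in $E$. Put

$$W_0=W(E_w),\qquad W^*=W(B\times S),\qquad \Delta W=W^*-W_0,\qquad N=|B|+|S|.$$

We assume $W^*>0$. In computational statements, values are rationals written in binary.

An *outcome* consists of a set $E_p$ of *platform edges* disjoint from $E_w$, together with a competitive equilibrium of $E=E_w\cup E_p$. An equilibrium is a matching $M\subseteq E$ and prices $p\ge0$ such that unsold goods have price 0 and

$$u_i\ge0\ \text{ for all } i,\qquad u_i\ge v_{ij}-p_j\ \text{ for all } ij\in E.$$

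Here the utility $u_i$ is $v_{ij}-p_j$ if $ij\in M$, and 0 if $i$ is unmatched.

The *welfare* of the outcome is $v(M)$. Its *revenue* is $\sum_{ij\in M\cap E_p}p_j$. Let $\mathrm{Rev}^*$ be the maximum revenue of an outcome. The *price of revenue maximization*, PRM, is the supremum of $W^*/v(M)$ over all markets and all revenue-optimal outcomes.

We use two classical facts ([3], [4]; see also [1, §2]).

* **(F1)** An equilibrium matching is a maximum-value matching of $E$.
* **(F2)** Every maximum-value matching of $E$ forms an equilibrium with the prices $p_j=W(E)-W(E-j)$, where $E-j$ omits the edges at seller $j$. These are the largest equilibrium prices.

The welfare of any outcome is at least $W_0$, by (F1). It is also at least the revenue, since utilities are nonnegative. A trade of value 0 has price 0 and can be dropped without changing welfare, revenue or utilities. We therefore assume that all trades have positive value.

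### 1.2 Previous results

Let $\nu=\min(|B|,|S|)$ and $H_\nu=\sum_{t\le\nu}1/t$. The following results are due to D'Amico-Wong, Gonczarowski, Ma and Parkes [1].

1. $2\le\mathrm{PRM}\le H_\nu+1$. They conjecture that $\mathrm{PRM}=2$.
2. Revenue $\Delta W/H_\nu$ can be obtained in polynomial time. This is an $O(\log\nu)$-approximation when $\Delta W=\Omega(W^*)$.
3. For values $v_{ij}\in\{0,v_i\}$, maximizing revenue is APX-hard, and it is NP-hard when each buyer knows at most two sellers.
4. For homogeneous goods ($v_{ij}=v_i$), there is a $\nu$-approximation, and two special cases are solvable exactly in polynomial time. The complexity of the general homogeneous case is posed as an open problem.

Ma's 2026 dissertation [2, Ch. 1] still reports the logarithmic welfare guarantee. We know of no later improvement of these results.

### 1.3 New results

For $r\in[0,1]$, with $0\ln0=0$, define

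$$\mu(r)=\int_0^1\max\{0,\,1-r/x\}\,dx=1-r+r\ln r .$$

This function is continuous and decreases strictly from 1 to 0. For $\alpha\ge1$, let $r_\alpha\in(0,1)$ be the unique solution of $r=\alpha\mu(r)$. Then $r_1=\mu(r_1)=1/\rho$, where $\rho=3.14619\ldots$ satisfies $\rho-\ln\rho=2$.

Our main theorem replaces the logarithmic bound by the exact constant, and so disproves the conjecture of [1].

**Theorem 1.** $\mathrm{PRM}=\rho$. More precisely:

* **(a)** In every market, every revenue-optimal outcome has welfare at least $W^*/\rho$.
* **(b)** For every $\eta>0$, there is a market in which every revenue-optimal outcome has welfare at most $(1/\rho+\eta)W^*$.
* **(c)** For every $\alpha\ge1$, every outcome with revenue at least $\mathrm{Rev}^*/\alpha$ has welfare at least $\mu(r_\alpha)W^*$. This constant is best possible.

The next theorem determines how much revenue can be guaranteed in terms of $W_0/W^*$.

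**Theorem 2.** A deterministic polynomial-time algorithm finds an outcome with welfare at least $W^*/\rho$ and revenue

$$R\ \ge\ \mu^{-1}(W_0/W^*)\,W^*. \tag{1}$$

In particular, if $\Delta W\ge\delta W^*$ with $\delta>0$, then

$$R\ \ge\ \frac{\delta}{1+2\ln(2/\delta)}\,W^*. \tag{2}$$

Bound (1) is tight: for every $r\in(0,1)$, there is a sequence of markets with $W_0/W^*\to\mu(r)$ and $\mathrm{Rev}^*\le rW^*$.

Since $\mathrm{Rev}^*\le W^*$, this is a constant-factor approximation in the regime where [1] obtains $O(\log\nu)$. It does not conflict with the tight example for $\Delta W/H_k$ in [1, Prop. 5.2], because there $\Delta W/W^*\to0$.

Without a welfare gap, no useful approximation is possible.

**Theorem 3.** Even when each buyer knows at most one seller, it is NP-hard to approximate $\mathrm{Rev}^*$ within each of the following factors:

* **(a)** $2^{N^c}$, for any fixed positive integer $c$;
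* **(b)** $N^{1-\varepsilon}$, for any fixed $\varepsilon\in(0,1)$, when $v_{ij}\in\{0,v_i\}$ and $1\le v_i\le3$;
* **(c)** any constant smaller than $1/\delta$, on markets with $\Delta W\ge\delta W^*$, for any fixed rational $\delta\in(0,1)$.

By (c), the approximation ratio given by (2) is optimal up to the factor $1+2\ln(2/\delta)$, unless P = NP.

**Theorem 4.** Computing $\mathrm{Rev}^*$ is NP-hard even when all values equal 1 and each buyer knows at most three sellers. On these markets, an $\alpha$-approximation of $\mathrm{Rev}^*$ gives a $2\alpha$-approximation of the optimum of Densest $k$-Subgraph.

## 2. The algorithm and the upper bound

As in [1, Thm. 5.1], we start from a welfare-optimal set of platform edges and delete them one at a time. That algorithm deletes the edge of least revenue. We instead delete the edge with the least marginal welfare *per unit of value*, and we measure progress by remaining value rather than by the number of remaining edges.

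Let $M^*$ be a maximum-value matching of $B\times S$ with no zero-value edges. Put $P=M^*\setminus E_w$ and $k=|P|$. For $T\subseteq P$ and $e\in T$, define

$$g(T)=W(E_w\cup T),\qquad d_T(e)=g(T)-g(T\setminus\{e\}).$$

Then $g(\emptyset)=W_0$ and $g(P)=W^*$. Let $O(T)$ be an outcome with platform edges $T$, an arbitrary maximum-value matching, and the prices of (F2).

**Lemma 5.** We have $0\le d_T(e)\le v_e$, and the revenue of $O(T)$ is at least $\sum_{e\in T}d_T(e)$.

*Proof.* The function $g$ is monotone, and removing $e$ from a matching loses at most $v_e$. This gives the first claim.

Suppose $e=ij$ has $d_T(e)>0$. Then $e$ belongs to every maximum-value matching of $E_w\cup T$. Deleting seller $j$ deletes $e$, so (F2) gives $p_j\ge d_T(e)$. Summing over such edges gives the second claim. ∎

**Algorithm.** Set $T_k=P$. For $t=k,\dots,1$, choose $e_t\in T_t$ minimizing $d_{T_t}(e)/v_e$, and set $T_{t-1}=T_t\setminus\{e_t\}$. Return an outcome of largest revenue among $O(T_0),\dots,O(T_k)$. Call its revenue $R$.

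The algorithm uses polynomially many maximum-value matching computations.

**Proof of (1) and (2).** If $\Delta W=0$, there is nothing to prove, so assume $\Delta W>0$. Let $x_t=v(T_t)$, so that $0=x_0<x_1<\dots<x_k\le W^*$. By the choice of $e_t$ and Lemma 5,

$$\frac{g(T_t)-g(T_{t-1})}{x_t-x_{t-1}}=\frac{d_{T_t}(e_t)}{v_{e_t}}\le\frac{\sum_{e\in T_t}d_{T_t}(e)}{\sum_{e\in T_t}v_e}\le\min\Big\{1,\frac R{x_t}\Big\}.$$

The function $x\mapsto\min\{1,R/x\}$ is nonincreasing. Multiplying by $x_t-x_{t-1}$ and summing therefore gives

$$\Delta W\le\int_0^{W^*}\min\{1,R/x\}\,dx .$$

In particular, $R>0$. Since $R\le W^*$, evaluating the integral gives

$$W^*-W_0\le R\Big(1+\ln\frac{W^*}{R}\Big),\qquad\text{that is,}\qquad \mu(R/W^*)\le W_0/W^*. \tag{3}$$

As $\mu$ is decreasing, this is (1).

Now suppose $\Delta W\ge\delta W^*$, and let $y=W^*/R$. By (3), $\delta y\le1+\ln y\le2\sqrt y$, so $y\le4/\delta^2$. Substituting into the logarithm gives $\delta y\le1+2\ln(2/\delta)$, which is (2). ∎

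**Proof of the welfare guarantees in Theorems 1 and 2.** Consider any outcome with revenue at least $R/\alpha$, and let $W$ be its welfare.

* If $R\ge r_\alpha W^*$, then $W\ge R/\alpha\ge\mu(r_\alpha)W^*$.
* If $R<r_\alpha W^*$, then (3) gives $W\ge W_0\ge\mu(R/W^*)W^*\ge\mu(r_\alpha)W^*$.

Since $\mathrm{Rev}^*\ge R$, this proves the guarantee in Theorem 1(c). Taking $\alpha=1$ proves Theorem 1(a) and the welfare guarantee for the algorithm's own outcome. ∎

**Proof that (1) is tight.** We use an equal-revenue construction, in the spirit of [1, Prop. 5.2]. There are $n$ buyers. Each has a private good that only she values, at 1, and whose seller she does not know. There are also public goods $s_1,\dots,s_n$, known to everyone. Every buyer values $s_t$ at $\max\{0,1-rn/t\}$. Then $W^*=n$, and $W_0/n\to\mu(r)$ as $n\to\infty$.

Only private goods generate revenue. Suppose $t\ge1$ of them are sold. Then at most $n-t$ public goods are sold, so one of $s_t,\dots,s_n$ is unsold and has price 0. Every buyer thus has utility at least $1-rn/t$. Each private good sold has price at most $rn/t$, so the revenue is at most $rn$. This completes the proof of Theorem 2. ∎

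## 3. The matching lower bound

For the upper bound to be tight, the platform must be able to collect almost all of $W_0$ as revenue while adding almost no welfare. It must also be unable to combine this revenue with much revenue from efficient trades.

We arrange this by stacking copies of the last example at separated scales. A small quadratic term favors assortative matchings. As a result, once one buyer leaves for her private good, no later buyer can buy a public good through the platform.

### 3.1 The market

Fix $r\in(0,1)$ and an integer $K\ge3$. Write $\mu=\mu(r)$, and set

$$w_\ell=K^{-\ell},\qquad n_0=0,\qquad n_\ell=K+K^2+\dots+K^\ell,\qquad n=n_K.$$

For $1\le\ell\le K$, *level* $\ell$ is the index set $I_\ell=\{n_{\ell-1}+1,\dots,n_\ell\}$, which has size $1/w_\ell$. For each $i\in\{1,\dots,n\}$, there are a buyer $b_i$, a public good $s_i$, and a private good $z_i$.

For $0<x\le1$, let

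$$f(x)=\max\{1-r/x,\ (1+x)/K\}.$$

This function is strictly increasing, and $1/K<f(x)<1$. For $1\le j\le n_\ell$, define

$$a_\ell(j)=\begin{cases}w_\ell,& j\le n_{\ell-1},\\[2pt] w_\ell\,f\big((n_\ell-j+1)\,w_\ell\big),& j\in I_\ell.\end{cases}$$

Thus $a_\ell$ is nonincreasing, and $w_{\ell+1}<a_\ell(j)\le w_\ell$. Moreover, $a_\ell(j)>a_\ell(i)$ whenever $i\in I_\ell$ and $j<i$. Choose $\epsilon>0$ so small that

$$\epsilon n^2<w_{K+1},\qquad\text{and}\qquad \epsilon n^2<a_\ell(j)-a_\ell(i)\ \text{ for all }\ell,\ i\in I_\ell,\ j<i. \tag{4}$$

For $i\in I_\ell$, buyer $b_i$ has values

$$v(b_i,z_i)=w_\ell,\qquad v(b_i,s_j)=a_\ell(j)-\epsilon(i-j)^2\quad(1\le j\le n_\ell).$$

These are positive by (4). Her other values are 0. She knows exactly the sellers $s_j$ with $j\le n_\ell$ and $j\ne i$. Hence the only platform trades of positive value are $b_is_i$ and $b_iz_i$.

Put $c_j=v(b_j,s_j)$ and $A_\ell=\sum_{j\in I_\ell}c_j$. We record three properties.

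**(P1)** *The buyers of one level contribute at most 1 to welfare, and $W^*=K$.*

A buyer of level $\ell$ values every good at most $w_\ell$, and her private good attains this value.

**(P2)** *No buyer values $s_j$ above $c_j$.*

Let $j\in I_\ell$, so that $c_j=a_\ell(j)$. Buyers of earlier levels value $s_j$ at 0. Buyers of level $\ell$ value it at most $a_\ell(j)$. Buyers of later levels value it at most $w_{\ell+1}<c_j$.

**(P3)** $\mu\le A_\ell\le\mu+3/K$.

Let $\phi(x)=\max\{0,1-r/x\}$, so that $\phi\le f\le\phi+2/K$. The number $A_\ell$ is the right Riemann sum of $f$ on $[0,1]$ with mesh $w_\ell$. Since $\phi$ is nondecreasing with values in $[0,1]$, its right Riemann sum lies in $[\mu,\mu+w_\ell]$. Finally, $w_\ell\le1/K$.

**The diagonal outcome.** Take $E_p=M=\{b_js_j:1\le j\le n\}$. Price $s_j$ at $c_j$, and price all private goods at 0. All utilities are 0, and no private good has an edge. By (P2), this is an equilibrium. Its revenue and welfare both equal $\sum_\ell A_\ell$, so

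$$\mathrm{Rev}^*\ge\sum_{\ell=1}^K A_\ell. \tag{5}$$

### 3.2 Two lemmas on arbitrary outcomes

**Lemma 6.** In any outcome, if $b_h$ buys $s_h$, then $b_1,\dots,b_h$ buy the goods $s_1,\dots,s_h$ in some order.

*Proof.* Let $h\in I_\ell$ and $j<h$. Then $b_hs_j$ is a world edge.

If $s_j$ is unsold, moving $b_h$ to $s_j$ changes the value of the matching by $a_\ell(j)-a_\ell(h)-\epsilon(h-j)^2$. This is positive by (4), contradicting (F1).

Suppose instead that $s_j$ is bought by $b_i$ with $i>h$. Let $i\in I_m$, so $m\ge\ell$. Then $b_is_h$ is a world edge. Exchanging the goods of $b_h$ and $b_i$ changes the value of the matching by

$$[a_\ell(j)-a_\ell(h)]-[a_m(j)-a_m(h)]+\epsilon\big[(i-j)^2-(h-j)^2-(i-h)^2\big].$$

The last term equals $2\epsilon(i-h)(h-j)>0$. If $m=\ell$, the first two brackets cancel. If $m>\ell$, the first bracket is positive and the second is 0, because $j,h\le n_{m-1}$. In both cases the change is positive, contradicting (F1).

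Hence all $h$ goods $s_1,\dots,s_h$ are sold to buyers among $b_1,\dots,b_h$. ∎

**Lemma 7.** In any outcome, the buyers of any one level pay at most $r+3/K$ in total for private goods.

*Proof.* Suppose $t\ge1$ buyers of level $\ell$ buy private goods. Let $J=n_\ell-t+1$, which lies in $I_\ell$.

At most $n_\ell-t=J-1$ buyers of levels $1,\dots,\ell$ buy public goods. So some $s_j$ with $j\le J$ is either unsold or bought by a buyer of a later level. In either case its price is at most $w_{\ell+1}$. Also,

$$a_\ell(j)\ge a_\ell(J)=w_\ell f(tw_\ell)\ge w_\ell-r/t.$$

Every buyer of level $\ell$ other than $b_j$ knows $s_j$. By (4), her utility is at least

$$a_\ell(j)-\epsilon n^2-w_{\ell+1}\ \ge\ w_\ell-r/t-2w_{\ell+1}.$$

If she buys her private good, she therefore pays at most $r/t+2w_{\ell+1}$. If $b_j$ is in level $\ell$, she pays at most $w_\ell\le1/K$. Since $t\le K^\ell$, the total is at most $r+2tw_{\ell+1}+1/K\le r+3/K$. ∎

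### 3.3 Completing the proof of Theorem 1

Consider any outcome. Let $h$ be the largest index such that $b_h$ buys $s_h$, and let $q$ be its level. If there is no such index, set $h=q=0$. Divide the buyers into three groups.

* By Lemma 6 and (P2), the buyers $b_1,\dots,b_h$ contribute at most $\sum_{j\le h}c_j\le\sum_{\ell\le q}A_\ell$ to welfare. The same bound holds for their contribution to revenue.
* By (P1), the remaining buyers of level $q$ contribute at most 1 to welfare and to revenue.
* In a level $\ell>q$, the only platform trades are for private goods. Each such level contributes at most $r+3/K$ to revenue, by Lemma 7, and at most 1 to welfare.

It follows that

$$\text{revenue}\ \le\ \sum_{\ell\le q}A_\ell+1+(K-q)(r+3/K), \tag{6}$$

$$\text{welfare}\ \le\ \sum_{\ell\le q}A_\ell+1+(K-q). \tag{7}$$

**Part (b).** Take $r<1/\rho$, so that $\gamma=(\mu-r)/2$ is positive. Take $K\ge3/\gamma$. For a revenue-optimal outcome, (P3), (5) and (6) give

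$$(K-q)\mu\le\sum_{\ell>q}A_\ell\le1+(K-q)(r+3/K).$$

Since $\mu-r-3/K\ge\gamma$, we get $K-q\le1/\gamma$. By (7), (P3) and $W^*=K$,

$$\frac{\text{welfare}}{W^*}\le\mu(r)+\frac{4+1/\gamma}{K}.$$

As $r\uparrow1/\rho$, we have $\mu(r)\to1/\rho$. Choosing first $r$ and then $K$ makes the right side at most $1/\rho+\eta$.

**Tightness in part (c).** The case $\alpha=1$ is part (b). For $\alpha>1$, take $r<r_\alpha$, so that $\max\{\mu,r\}<\alpha\mu$. By (6) and (P3), for large $K$,

$$\mathrm{Rev}^*\le K\max\{\mu,r\}+4\le\alpha K\mu.$$

The diagonal outcome then has revenue at least $K\mu\ge\mathrm{Rev}^*/\alpha$ and welfare at most $(\mu+3/K)W^*$. Letting $K\to\infty$ and then $r\uparrow r_\alpha$ completes the proof. ∎

## 4. Inapproximability: proof of Theorem 3

We reduce from Independent Set, which is NP-hard [5]. An instance is a graph $\Gamma=(V,F)$ and an integer $1\le k\le|V|$. It is a *yes-instance* if $\Gamma$ has an independent set of size $k$. We may assume that $\Gamma$ has no isolated vertices.

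### 4.1 A common gadget

The *gadget goods* are $s_x$ for $x\in V$ and $s_e$ for $e\in F$. There is one further good $z_1$. The gadget has two kinds of buyers.

* There are $k$ *selectors*. Each values every $s_x$, $x\in V$, at 3 and knows only $z_1$. Their value for $z_1$ is specified later.
* For each edge $e$ and each endpoint $x$ of $e$, there is a *guard* $g_{x,e}$. She values $s_x$ and $s_e$ at 3 and knows only $s_x$.

Throughout this section, unspecified values are 0. The gadget goods contribute at most $C=3(|V|+|F|)$ to welfare, and hence to revenue.

**Lemma 8.** If, in some outcome, every selector has positive utility and no selector buys $z_1$, then $(\Gamma,k)$ is a yes-instance.

*Proof.* The selectors buy goods $s_x$ at prices below 3, for $x$ in some set $U\subseteq V$ of size $k$. For $x\in U$, every guard $g_{x,e}$ knows $s_x$, so she has positive utility. Since a selector holds $s_x$, she buys $s_e$. Each $s_e$ is sold at most once, so no edge has both endpoints in $U$. ∎

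Conversely, given an independent set $U$ of size $k$, define the *standard assignment* as follows.

* The selectors buy the goods $s_x$, $x\in U$, at price 0.
* Each guard $g_{x,e}$ with $x\in U$ buys $s_e$ at price 0. These goods are distinct because $U$ is independent.
* For each $x\notin U$, one guard $g_{x,e}$ buys $s_x$ at price 3.
* The remaining guards are unmatched. The remaining gadget goods are unsold at price 0.

Add as platform edges exactly the non-world pairs used. The equilibrium conditions then hold for all guards and all gadget goods. Each selector has utility 3, so her condition holds whenever her value for $z_1$ exceeds its price by at most 3.

### 4.2 The three reductions

**Part (a).** Let the selectors value $z_1$ at $Q+1$, where $Q>0$. Add a buyer $y$ who knows nobody and values $z_1$ at $Q$.

In a yes-instance, use the standard assignment and sell $z_1$ to $y$ at price $Q$ through the platform. This is an equilibrium, so $\mathrm{Rev}^*\ge Q$.

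In any outcome in which $y$ buys $z_1$, its price is at most $Q$. Every selector then has positive utility, and Lemma 8 applies. So in a no-instance, $z_1$ generates no revenue and $\mathrm{Rev}^*\le C$.

The number of agents $N$ does not depend on $Q$. Take $Q=C\,2^{N^c}+1$, which has polynomially many bits.

**Part (b).** Let the selectors value $z_1$ at 3. Add goods $z_2,\dots,z_L$ and buyers $y_1,\dots,y_L$. Put $\theta_i=2-i/L$. Buyer $y_i$ values $z_i$ at $\theta_i$. If $i<L$, she also values $z_{i+1}$ at $\theta_i$ and knows only $z_{i+1}$. Buyer $y_L$ knows nobody. Every buyer now has a single nonzero value, and it lies in $[1,3]$.

In a yes-instance, use the standard assignment and sell each $z_i$ to $y_i$ at price 1 through the platform. Each $y_i$ has utility $\theta_i-1\ge0$, and for $i<L$ she is indifferent between $z_i$ and $z_{i+1}$. This is an equilibrium, so $\mathrm{Rev}^*\ge L$.

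Conversely, suppose that some $y_i$ buys $z_i$ in some outcome, and take the least such $i$. If $i>1$, the price of $z_i$ is at most $\theta_i<\theta_{i-1}$. Then $y_{i-1}$ has positive utility and must buy $z_{i-1}$, contradicting minimality. Hence $i=1$. The price of $z_1$ is then below 3, so Lemma 8 applies. In a no-instance, therefore, no $z_i$ generates revenue, and $\mathrm{Rev}^*\le C$.

Here $N=2L+N_0$, where $N_0=k+|V|+3|F|$. Choose an integer $L$ of polynomial magnitude with $L\ge N_0$ and $L^\varepsilon>3C$. Then $L/C>3L^{1-\varepsilon}\ge N^{1-\varepsilon}$.

**Part (c).** Take the market of part (a), with $Q$ to be chosen. Add a new buyer and a new seller, neither of which has a world edge. The new buyer values the new good at

$$D=\frac{\delta}{1-\delta}(Q+1+C).$$

Then $W_0\le Q+1+C$ and $\Delta W\ge D$, so $\Delta W\ge\delta W^*$.

The optimal revenue is at least $Q+D$ in a yes-instance and at most $C+D$ in a no-instance. The ratio of these bounds tends to $1/\delta$ as $Q/C\to\infty$. Taking $Q$ to be a large enough constant multiple of $C$ completes the proof. ∎

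## 5. Homogeneous goods: proof of Theorem 4

Let $\Gamma=(V,F)$ be a simple graph with at least one edge, and let $3\le k\le|V|$. Let $D_k\ge1$ be the largest number of edges spanned by $k$ vertices. Computing $D_k$ is the Densest $k$-Subgraph problem.

For an integer $q\ge1$, let $F_q$ consist of $q$ copies of each edge. Build the following market, in which every buyer values every good at 1.

* There are goods $s_x$ for $x\in V$ and $s_e$ for $e\in F_q$.
* For each $e\in F_q$ with endpoints $x,y$, there is a buyer $b_e$ who knows $s_x$, $s_y$ and $s_e$.
* There are $k$ further buyers who know nobody.

**Lemma 9.** $\mathrm{Rev}^*=k+qD_k$.

*Proof.* For the upper bound, fix an outcome, and let $X$ be the set of goods with positive price. All goods in $X$ are sold. Let $F'$ be the set of $e\in F_q$ such that $b_e$ buys a good in $X$, and let $U$ be the set of their endpoints.

For $e\in F'$, buyer $b_e$ has utility below 1, so all three goods she knows lie in $X$. Counting these goods, and then the possible buyers of $X$, gives

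$$|U|+|F'|\le|X|\le k+|F'|.$$

Thus $|U|\le k$, and so $|F'|\le qD_k$. Prices are at most 1, so the revenue is at most $|X|\le k+qD_k$.

For the lower bound, let $U$ be a set of $k$ vertices spanning $D_k$ edges, and let $F'\subseteq F_q$ consist of all copies of those edges. Put price 1 on

$$X=\{s_x:x\in U\}\cup\{s_e:e\in F'\}$$

and price 0 elsewhere. Each $b_e$ with $e\notin F'$ buys $s_e$ and has utility 1. Sell the goods of $X$ as follows.

* If $|F'|\ge2$, order $F'$ cyclically and give each $b_e$, $e\in F'$, the good of the next edge.
* If $F'=\{e\}$, give $b_e$ a good $s_x$ with $x\in U$ not an endpoint of $e$. This is possible since $k\ge3$.

In both cases, give the remaining $k$ goods of $X$ to the buyers who know nobody.

All trades in $X$ use non-world pairs, and we add exactly these as platform edges. The buyers involved have utility 0 and are adjacent only to goods of price 1. This is therefore an equilibrium, with revenue $|X|=k+qD_k$. ∎

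With $q=1$, we have $\mathrm{Rev}^*=k+\binom k2$ if and only if $\Gamma$ has a $k$-clique. This proves NP-hardness [5]. With $q=k$, we have $\mathrm{Rev}^*/k=1+D_k\in[D_k,2D_k]$. This proves the approximation statement of Theorem 4. ∎

**Two consequences.** First, when $q=1$, any two sellers are known by at most one common buyer. Theorem 2(ii) of [1] solves such markets, with all values equal, in polynomial time when each buyer knows at most two sellers. Theorem 4 shows that "two" cannot be replaced by "three" unless P = NP.

Second, assume that for no $\gamma>0$ can 3SAT on $n$ variables be solved in time $O(2^{n^{1-\gamma}})$. Under this hypothesis, Manurangsi [6] shows that for no $\varepsilon\in(0,1)$ can $D_k$ be approximated in polynomial time within $2^{(\log|V|)^{1-\varepsilon}}$. Our market has size polynomial in $|V|$. So under the same hypothesis, revenue in homogeneous-goods markets cannot be approximated in polynomial time within $2^{(\log N)^{1-\varepsilon}}$, for any fixed $\varepsilon\in(0,1)$.
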